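\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{definition}{\textbf{Definition}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{proposition}{\textbf{Proposition}}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rw}{\mathrm{w}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large \bf Capacity Theorems and a Constant Gap for the\\[1mm] Gaussian Cognitive Interference Channel with State}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

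\begin{abstract}
The Gaussian cognitive interference channel with state of Duan and Liang is studied. Its outputs are $Y=X_1+aX_2+S+N_1$ and $Z=bX_1+X_2+cS+N_2$, with $a\neq0$. Both transmitters send a common message to both receivers. Transmitter 2, which alone knows the state noncausally, also sends a private message to receiver 2. A Gaussian inner bound is given and is shown to be the full capacity region if $|a|\le1$ and $ac\ge1$, if $|a|=1$, or if $ac=1$. No condition is placed on $b$, the input powers or the state power. For all remaining channels, the same bound is within $0.89$ bit of the capacity region. The range of the exact result is then shown to be sharp, except possibly where $|a|<1$ and $ac\le-1$. Finally, for every $|a|\ne1$, a channel is constructed on which a non-Gaussian input outperforms the Gaussian bound even with power control. The converse rests on an entropy inequality that reduces the comparison of arbitrary input distributions to that of shifts of one Gaussian distribution.
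\end{abstract}

\section{Introduction}

The capacity of a point-to-point channel whose state is known noncausally at the transmitter was found by Gel'fand and Pinsker \cite{GP}. Costa \cite{Costa83} showed that additive Gaussian state then causes no loss. For two receivers, inner bounds were given in \cite{Steinberg,SS,NEC}, and the semideterministic channel with private messages was solved in \cite{LW}. A common message causes difficulty even for Gaussian channels, because one dirty paper codeword cannot in general be matched to both receivers. For a single transmitter with only a common message and equal noise levels, asymptotically tight bounds were obtained by Khisti, Erez, Lapidoth and Wornell \cite{KELW}, further bounds by Piantanida and Shamai \cite{PS}, and constant gap results by Rini and Shamai \cite{RS}.

Duan and Liang \cite{DL} introduced a model that adds a second transmitter, which knows the common message but not the state, and a private message. It contains the cognitive channel without state of \cite{Liang09} and the cooperative multiple access channel of \cite{SSV}, whose capacity regions are known. For the Gaussian channel with the state known only at transmitter 2, they identified parts of the boundary of the capacity region \cite[Theorems 6, 8 and 9]{DL}. They obtained the full region under less noisy conditions \cite[Theorems 7, 10 and 11]{DL}. These conditions are imposed on all input distributions and force $ac=1$ (see Remark \ref{rem:DL}). We are not aware of a later capacity theorem, or of a constant gap result, for this channel.

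In this paper, we study the same Gaussian channel. We define an inner bound $\cR_G$ that uses one dirty paper codeword decoded by both receivers and one further codeword for each receiver. The results are as follows.

First, $\cR_G$ is the capacity region if $|a|\le1$ and $ac\ge1$, if $|a|=1$, or if $ac=1$, whatever the other parameters (Theorem \ref{th:cap}). If $|a|\ge1$ and $0\le ac\le1$, it gives the largest common rate. Second, $\cR_G$ is always within $0.89$ bit per message of the capacity region (Theorem \ref{th:gap}).

It is natural to ask whether the gap is always zero. We show that it is not (Theorem \ref{th:neg}). For every pair $(a,c)$ outside the three cases above, there are channels whose capacity region is larger than $\cR_G$, with the possible exception of the pairs with $|a|<1$ and $ac\le-1$. Moreover, for every $|a|\neq1$ there are channels on which adding power control to $\cR_G$ still does not give the capacity region.

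The main new step is the converse. The optimality conditions of the Gaussian problem say that a certain combination of divergences is nonnegative on all shifts of a Gaussian distribution. Proposition \ref{pr:core} shows that, under sign conditions, the combination is then nonnegative on all distributions in every dimension. The proof uses Talagrand's transportation inequality \cite{Tal} and Costa's entropy power inequality \cite{Costa85}. Transportation inequalities were used earlier in Gaussian converses by Polyanskiy and Wu \cite{PW} and by Bai, Wu and \"Ozg\"ur \cite{BWO}. The coupling in our Lemma \ref{lm:couple} is a two-sided version of one in \cite{BWO}, and its intermediate estimate is of forward-reverse Brascamp--Lieb type \cite{CL}. Our negative results use two mechanisms known for the interference channel without state, namely power control \cite{Costa11} and perturbation of a Gaussian input \cite{AZ}.

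Section \ref{sec:model} gives the model, and Section \ref{sec:inner} the inner bounds. Section \ref{sec:cap} contains the capacity and constant gap theorems, and Section \ref{sec:neg} the negative results. Section \ref{sec:con} concludes the paper. The longer proofs are in the appendices.

\section{Channel Model}\label{sec:model}

At each channel use, receivers 1 and 2 observe
\[
Y=X_1+aX_2+S+N_1,\qquad Z=bX_1+X_2+cS+N_2,
\]
where $N_1,N_2\sim\cN(0,1)$ and $S\sim\cN(0,Q)$ are independent and i.i.d.\ over time. The inputs have average power constraints $P_1$ and $P_2$. We assume that $P_1,P_2,Q>0$ and $a\ne0$.

\begin{definition}
A $(2^{nR_1},2^{nR_2},n)$ code has independent uniform messages $W_1$ and $W_2$, independent of $S^n$, and encoders $X_1^n(W_1)$ and $X_2^n(W_1,W_2,S^n)$. Receiver 1 estimates $W_1$, and receiver 2 estimates $(W_1,W_2)$. The capacity region $\cC$ is the closure of the set of rate pairs for which the average error probability can be made to vanish.
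\end{definition}

We put $Y_1=Y/a$ and $Y_2=Z$, rename the noise, and work with the form
\begin{equation}\label{eq:normal}
Y_k=b_kX_1+X_2+c_kS+N_k,\qquad N_k\sim\cN(0,\nu_k),\quad k=1,2.
\end{equation}
Thus $(b_1,c_1,\nu_1)=(1/a,1/a,1/a^2)$ and $(b_2,c_2,\nu_2)=(b,c,1)$. The lemmas and propositions below hold for arbitrary coefficients in \eqref{eq:normal}. We write $\{\rs,\rw\}=\{1,2\}$, where $\nu_\rs\le\nu_\rw$, and call these receivers strong and weak.

Logarithms are natural, $C(x)=\frac12\log(1+x)$, and vector inequalities are componentwise. We omit the superscript $n$ on blocks. To a rate pair we associate
\[
\mathbf R=(R_1,\ R_1+R_2,\ R_1+R_2,\ R_2).
\]

\section{Inner Bounds}\label{sec:inner}

For a distribution $P_{X_1}P_SP_{TU_1U_2X_2|X_1S}$, let
\begin{align*}
I_k&=I(X_1;Y_k),& J_k&=I(T;Y_k|X_1)-I(T;S|X_1),\\
\tau_\rw&=I(U_\rw;S|X_1T),& \tau_\rs&=I(U_\rs;U_\rw S|X_1T),
\end{align*}
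and $r_k=I(U_k;Y_k|X_1T)-\tau_k$. All these terms are assumed finite. Define
\begin{equation}\label{eq:g}
\mathbf g=(I_1+J_1+r_1,\ \ I_1+J_1+r_1+r_2,\ \ I_2+J_2+r_2,\ \ J_2+r_2).
\end{equation}

\begin{lemma}\label{lm:ach}
Consider a convex combination of finitely many such distributions, each with $r_2\ge0$, whose average powers are at most $P_1$ and $P_2$. If $\mathbf R$ is at most the corresponding average of the vectors $\mathbf g$, then $(R_1,R_2)\in\cC$.
\end{lemma}
\begin{proof}
The scheme adds to that of \cite[Theorem 1]{DL} a codeword $U_1$ that helps only receiver 1 to decode the common message. This device is due to Nair, El Gamal and Chia \cite{NEC}. See Appendix \ref{app:ach}.
\end{proof}

Let $\cB(p)$ be the capacity region of the Gaussian broadcast channel with power $p$ and noise variances $\nu_1,\nu_2$. It is convex, and its maximal points are \cite{EK}
\begin{equation}\label{eq:bc}
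r_\rs=C(p'/\nu_\rs),\qquad r_\rw=C\big((p-p')/(p'+\nu_\rw)\big),\qquad 0\le p'\le p.
\end{equation}
Since $(t+\nu_\rs)/(t+\nu_\rw)$ is nondecreasing in $t$, for $\mu_1,\mu_2\ge0$ we have (cf.\ \cite{Tse})
\begin{equation}\label{eq:phi}
\max_{\cB(p)}(\mu_1r_1+\mu_2r_2)=\phi(p):=\frac12\int_0^p\max_k\frac{\mu_k}{t+\nu_k}\,dt .
\end{equation}
This gives the following \emph{layering property}. Cut $[0,p]$ into intervals, assign each to a receiver, and let $r_k$ be the integral of $\frac1{2(t+\nu_k)}$ over the intervals of receiver $k$. Then $(r_1,r_2)\in\cB(p)$.

\begin{definition}\label{def:G}
A \emph{Gaussian scheme} consists of zero-mean jointly Gaussian $(X_1,S,T,X_2)$ and a pair $(r_1,r_2)\in\cB(p)$, where $p=\Var(X_2|X_1TS)$. Here $X_1$ is independent of $S$, $T$ may be a vector, and $I(T;S|X_1)<\infty$. Its vector $\mathbf g$ is given by \eqref{eq:g}.

Let $\cG$ be the closed convex hull of all vectors that lie below the vector of a Gaussian scheme with powers at most $P_1$ and $P_2$. Let
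\[
\cR_G=\{(R_1,R_2)\ge0:\ \mathbf R\in\cG\}.
\]
The region with power control, $\cR_G^{\rm pc}$, is defined in the same way, except that the power constraints are imposed only on the average over the convex combination.
\end{definition}

\begin{corollary}(Inner Bound)\label{cor:inner}
$\cR_G\subseteq\cR_G^{\rm pc}\subseteq\cC$.
\end{corollary}
\begin{proof}
Split $X_2-\bE[X_2|X_1TS]$ into independent Gaussian layers of powers $p-p'$ and $p'$. Given $(X_1,T)$, let $U_\rw$ be Costa's auxiliary variable for the first layer at receiver $\rw$, with the second layer as noise. Let $U_\rs$ be Costa's auxiliary variable for the second layer at receiver $\rs$, with the first layer as part of the known interference. By \cite{Costa83}, this gives \eqref{eq:bc}. Now apply Lemma \ref{lm:ach}. Limit points are covered by the first step of Appendix \ref{app:ach}.
\end{proof}

\begin{remark}
Definition \ref{def:G} covers every jointly Gaussian choice in Lemma \ref{lm:ach} with $r_1,r_2\ge0$. Indeed, such a pair lies in Marton's region for the channel in which $(X_1,T,S)$ is known everywhere, and hence in $\cB(p)$. In particular, $\cR_G$ contains all Gaussian evaluations of \cite[Theorem 1]{DL}.
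\end{remark}

\section{Capacity Theorems}\label{sec:cap}

\subsection{An Entropy Inequality and an Outer Bound}

For a random vector $F$, let $D(F)$ be the divergence of its law from the standard Gaussian law of the same dimension. Let $D(F|E)$ be the average of this divergence over the conditional laws given $E$. Thus $D(E,F)=D(E)+D(F|E)$. The letter $G$ denotes an independent standard Gaussian vector.

\begin{proposition}\label{pr:core}
Let $\alpha,\beta>0$, $\lambda\ge\alpha$, $\chi\ge0$ and $u,v\in\mathbb R$. Suppose that the matrix $M$ of the quadratic form
\begin{equation}\label{eq:form}
(\alpha+\beta)x_1^2+\lambda x_2^2-\alpha\frac{(ux_1+x_2)^2}{1+u^2}-\beta\frac{(vx_1+x_2)^2}{1+v^2+\chi}
\end{equation}
is positive semidefinite, and that one of the following holds:
\begin{itemize}
\item[(i)] $v\le u$, $\ 1+uv\ge0$ and $M_{12}\le0$;
\item[(ii)] $\chi=0$ and $\lambda\ge\beta$.
\end{itemize}
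Let $E,F$ be random vectors in $\mathbb R^n$ with $D(E,F)<\infty$, and put
\[
A=\frac{uE+F}{\sqrt{1+u^2}},\qquad B=\frac{vE+F+\sqrt\chi\,G}{\sqrt{1+v^2+\chi}} .
\]
Then
\begin{equation}\label{eq:core}
\alpha D(A)+\beta D(B)\le(\alpha+\beta)D(E)+\lambda D(F|E).
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:core}.
\end{proof}

The condition $M\succeq0$ is necessary, since it is \eqref{eq:core} for shifts of the standard Gaussian distribution.

To a code of length $n$ we associate the vector
\[
\mathbf i=\tfrac1n\big(I(W_1;Y_1),\ \ I(W_1;Y_1)+I(W_2;Y_2|W_1),\ \ I(W_1W_2;Y_2),\ \ I(W_1W_2;Y_2|X_1)\big).
\]
Since $X_1$ is a function of $W_1$, we have $I(W_2;Y_2|W_1)\le I(W_1W_2;Y_2|X_1)$. Hence Fano's inequality gives $\mathbf R\le\mathbf i+o(1)$ for reliable codes.

\begin{proposition}(Outer Bound)\label{pr:outer}
Every code for the channel \eqref{eq:normal} satisfies $\mathbf i\in\cG$ in each of the following cases:
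\begin{itemize}
\item[(a)] $\nu_2\le\nu_1$, and $c_1$ lies in the closed interval between $0$ and $c_2$;
\item[(b)] $\nu_1=\nu_2$;
\item[(c)] $\nu_1\le\nu_2$, $c_2$ lies in the closed interval between $0$ and $c_1$, and either $c_1=c_2$ or $W_2$ is constant.
\end{itemize}
\end{proposition}
\begin{proof}
We maximize a weighted sum of the coordinates of $\mathbf g$ over Gaussian schemes. The multiplier of the covariance constraint has the form \eqref{eq:form}. Optimality of the correlation between $X_2$ and $S$ supplies the sign conditions. Proposition \ref{pr:core} then bounds the same weighted sum for the code. The details are in Appendix \ref{app:outer}.
\end{proof}

\subsection{The Full Capacity Region}

\begin{theorem}(Capacity)\label{th:cap}
For all $b$, $P_1$, $P_2$ and $Q$, we have $\cC=\cR_G$ in each of the following cases:
\[
\text{(i) } |a|\le1\text{ and }ac\ge1;\qquad \text{(ii) }|a|=1;\qquad\text{(iii) }ac=1 .
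\]
If $|a|\ge1$ and $0\le ac\le1$, then $(R_1,0)\in\cC$ if and only if $(R_1,0)\in\cR_G$.
\end{theorem}
\begin{proof}
Achievability is Corollary \ref{cor:inner}. For the converse, note that $c_2/c_1=ac$ and $\nu_2/\nu_1=a^2$. Cases (i) and (ii) are cases (a) and (b) of Proposition \ref{pr:outer}. The rest of (iii), and the last statement, follow from case (c).
\end{proof}

\begin{remark}\label{rem:explicit}
In Theorem \ref{th:cap}, it suffices to take convex combinations of the following schemes (see the end of Appendix \ref{app:outer}). Let
\[
X_2=\rho_{21}\sqrt{P_2/P_1}\,X_1+\rho_{2s}\sqrt{P_2/Q}\,S+X'+X'',\qquad T=X'+\tau S,
\]
where $\tau$ is real and the independent layers $X',X''$ have powers $P',p$ with $P'+p=(1-\rho_{21}^2-\rho_{2s}^2)P_2$. With $d_k=c_k+\rho_{2s}\sqrt{P_2/Q}$,
\[
I_k=C\left(\frac{(b_k\sqrt{P_1}+\rho_{21}\sqrt{P_2})^2}{P'+p+d_k^2Q+\nu_k}\right),\qquad
J_k=\frac12\log\frac{P'(P'+p+d_k^2Q+\nu_k)}{P'Q(d_k-\tau)^2+(p+\nu_k)(P'+\tau^2Q)} .
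\]
If $P'=0$, we take $\tau=0$ and $J_k=0$. The layer $X''$ goes to one receiver with the smallest noise variance. In case (i), for example, $(r_1,r_2)=(0,C(p))$.
\end{remark}

\begin{remark}\label{rem:DL}
If $ac\ne1$, take $X_1=0$ and a Gaussian $X_2$ independent of $S$. There is a linear function $U$ of $(X_2,S)$ that is independent of $Z$ but not of $Y$, and another with the roles reversed. Both less noisy conditions of \cite{DL} then fail. Hence the channels of \cite[Theorems 7, 10 and 11]{DL} all belong to case (iii).
\end{remark}

\subsection{A Constant Gap for All Channels}

Let $\gamma_0=\frac12\log\frac{24}{7}$, which is less than $0.89$ bit.

\begin{theorem}(Constant Gap)\label{th:gap}
For all channel parameters, if $(R_1,R_2)\in\cC$, then
\[
\big((R_1-\gamma_0)^+,(R_2-\gamma_0)^+\big)\in\cR_G .
\]
\end{theorem}
\begin{proof}
We add noise at the strong receiver and use the exact result for equal noise variances. The rate that the strong receiver loses is recovered by an additional dirty paper layer. Small values of $P_2$ are treated directly. See Appendix \ref{app:gap}.
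\end{proof}

\section{Limits of Gaussian Signaling}\label{sec:neg}

\begin{theorem}(Strict Suboptimality)\label{th:neg}
\begin{itemize}
\item[(a)] If $|a|>1$ and $ac\ne1$, or if $|a|<1$ and $|ac|<1$, then there are $b,P_1,P_2,Q$ for which $\cR_G\subsetneq\cR_G^{\rm pc}$. In particular, $\cR_G\ne\cC$.
\item[(b)] If $|a|\ne1$, then there are $b,c,P_1,P_2,Q$ for which $\cR_G^{\rm pc}\subsetneq\cC$.
\end{itemize}
\end{theorem}
\begin{proof}
For large $P_1$, a suitable $b$ turns any gain in a weighted sum of two coordinates of $\mathbf g$ into a gain in rate. For (a), we show that the best Gaussian weighted sum is not concave in $P_2$. For (b), we perturb the dirty paper distribution of the strong receiver periodically. This lowers the entropy of the interference at the weak receiver at a smaller cost than any Gaussian layer does. See Appendix \ref{app:neg}.
\end{proof}

Consequently, apart from the pairs with $|a|<1$ and $ac\le-1$, the identity $\cC=\cR_G$ holds for all $b,P_1,P_2,Q$ if and only if $(a,c)$ satisfies (i), (ii) or (iii) of Theorem \ref{th:cap}.

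\section{Conclusion}\label{sec:con}

We determined the capacity region of the Gaussian cognitive interference channel with state under conditions on $a$ and $c$ alone, and to within $0.89$ bit for all parameters. We also showed that Gaussian signaling in this scheme does not always achieve the capacity region. Two questions remain. We have not decided whether $\cC=\cR_G$ when $|a|<1$ and $ac\le-1$. We also do not know the exact capacity region of the channels in Theorem \ref{th:neg}.

\vspace{8mm}
\appendix
\noindent{\Large\textbf{Appendix}}

\section{Proof of Lemma \ref{lm:ach}}\label{app:ach}

The Gaussian scheme with independent $X_1,X_2,S$, constant $T$ and $r_2=C(P_2/\nu_2)$ has $\mathbf g>0$. By mixing in a small fraction of it and scaling the rates down slightly, we may assume that all four inequalities are strict. The convex combination is implemented by a time-sharing sequence known everywhere, which we suppress. Continuous alphabets and power constraints are handled by the usual quantization \cite{EK}.

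Split $W_2$ into parts of rates $R_{21}$ and $R_{22}$. Take $R_{22}$ slightly below $\min\{R_2,r_2\}$, or zero if this minimum is zero. Then $R_1+R_{21}<g_1$. Let $\tau_0=I(T;S|X_1)$. Generate codewords $x_1(w_1)$, superpose $t(w_1,w_{21},l_0)$ on them, and superpose $u_1(w_1,w_{21},l_0,l_1)$ and $u_2(w_1,w_{21},l_0,w_{22},l_2)$ on these. The index $l_j$ has rate slightly above $\tau_j$.

Transmitter 2 selects $l_0$, $l_\rw$ and $l_\rs$ in this order, so that each selected codeword is jointly typical with the state and the earlier codewords. The covering lemma guarantees success. It then draws $X_2$ from its conditional distribution.

Receiver $k$ looks for a triple $(x_1,t,u_k)$ jointly typical with its output. By the packing lemma, receiver 1 finds no triple with a wrong $w_1$ if
\[
R_1+R_{21}+\tau_0+\tau_1<I(X_1TU_1;Y_1).
\]
At receiver 2, a triple with a wrong message first differs from the true one in $x_1$, in $t$ or in $u_2$. These events have vanishing probability if, respectively,
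\begin{align*}
R_1+R_2+\tau_0+\tau_2&<I(X_1TU_2;Y_2),\\
R_2+\tau_0+\tau_2&<I(TU_2;Y_2|X_1),\\
R_{22}+\tau_2&<I(U_2;Y_2|X_1T).
\end{align*}
The last event does not arise if $R_{22}=0$. The dependence between the selected indices and the other codewords in the same bin is treated as in \cite{MLK}. All the required inequalities hold by the choice of rates. \qed

\section{Proof of Proposition \ref{pr:core}}\label{app:core}

We use two known results for a random vector $F$ in $\mathbb R^n$ with $D(F)<\infty$.

\begin{itemize}
\item Talagrand's inequality \cite{Tal}: $F$ can be coupled with a standard Gaussian vector $G_0$ so that $\bE|F-G_0|^2\le2D(F)$.
\item Costa's inequality \cite{Costa85}: $\exp(\frac2nh(F+\sqrt s\,G))$ is concave in $s\ge0$.
\end{itemize}
The perspective of a concave function is concave, so $\exp(\frac2nh(\sqrt t\,F+\sqrt{1-t}\,G))$ is concave in $t$, and so is its logarithm. The second moment is affine in $t$. Therefore
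\begin{equation}\label{eq:convex}
t\mapsto D(\sqrt t\,F+\sqrt{1-t}\,G)\ \text{ is convex on }[0,1]\text{ and is at most }tD(F).
\end{equation}

Let $\xi=(E-uF)/\sqrt{1+u^2}$, so that $(A,\xi)$ is an orthogonal transform of $(E,F)$. Put $\Delta=D(\xi|A)=D(E,F)-D(A)$ and $j=(0,1)^T$. For $y\in\mathbb R^2$ with $|y|\le1$, define
\[
L_y=y_1A+y_2\xi+\sqrt{1-|y|^2}\,G .
\]

\begin{lemma}\label{lm:couple}
Let $y$ and $z=(z_1,-z_2)^T$ have norm at most one, with $0<y_1<1$ and $y_2,z_1,z_2\ge0$. If $\kappa'\ge0$ and $yy^T+\kappa'jj^T\succeq zz^T$, then $D(L_z)\le D(L_y)+\kappa'\Delta$.
\end{lemma}
\begin{proof}
The matrix inequality gives $z_1\le y_1$. If $z_1=y_1$, it forces $y_2=z_2=0$, so $y=z$. Otherwise let $\varrho=z_1/y_1\in[0,1)$. The Schur complement gives
\begin{equation}\label{eq:schur}
\kappa'\ge z_2^2-y_2^2+\frac{(y_2+\varrho z_2)^2}{1-\varrho^2}=\frac{(z_2+\varrho y_2)^2}{1-\varrho^2}.
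\end{equation}
Write $L_y=y_1A+\sqrt{1-y_1^2}\,F_1$ and $L_z=z_1A+\sqrt{1-z_1^2}\,F_2$. Put
\[
\rho=\varrho\sqrt{\frac{1-y_1^2}{1-z_1^2}},\qquad\text{so that}\qquad 1-\rho^2=\frac{1-\varrho^2}{1-z_1^2}.
\]
Couple $F_1$ and $F_2$ in any way that preserves their conditional laws given $A$. Compare $(L_y,L_z)$ with a standard Gaussian pair of correlation $\varrho$. Data processing, the chain rule and convexity give
\begin{align}
D(L_z)-D(L_y)&\le\bE\,D\big(P_{L_z|L_y,A}\,\|\,\cN(\varrho L_y,(1-\varrho^2)I)\big)\nonumber\\
&=\bE\,D\big(P_{F_2|F_1,A}\,\|\,\cN(\rho F_1,(1-\rho^2)I)\big).\label{eq:kernel}
\end{align}
The terms in $A$ cancel in the last step because $z_1=\varrho y_1$.

Now fix the value of $A$; all quantities below are conditional on it. Let $(G_1,G_2)$ be a standard Gaussian pair of correlation $\rho$. Attach $F_i$ to $G_i$ by Talagrand's coupling, so that $F_1-G_1-G_2-F_2$ is a Markov chain. (The triangular maps of \cite{Tal} depend measurably on $A$.) Put $\epsilon_i=F_i-G_i$. Since $I(F_1;F_2)\le-\frac n2\log(1-\rho^2)$, the divergence in \eqref{eq:kernel} satisfies
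\begin{align*}
&I(F_1;F_2)+\tfrac n2\log(1-\rho^2)+D(F_2)+\frac{\bE|F_2-\rho F_1|^2}{2(1-\rho^2)}-\frac{\bE|F_2|^2}{2}\\
&\qquad\le D(F_2)+\frac{\bE|\epsilon_2-\rho\epsilon_1|^2}{2(1-\rho^2)}-\frac{\bE|\epsilon_2|^2}{2}
\ \le\ \frac{\big(\sqrt{D(F_2)}+\rho\sqrt{D(F_1)}\big)^2}{1-\rho^2}.
\end{align*}
In the first inequality the cross terms cancel, because $G_2-\rho G_1$ is independent of $\epsilon_1$ and has conditional mean $(1-\rho^2)G_2$ given $(G_2,F_2)$. The second uses the triangle inequality, Talagrand's bound, and the fact that $(x_2+\rho x_1)^2/(1-\rho^2)-x_2^2$ is nondecreasing in $x_1,x_2\ge0$.

By \eqref{eq:convex}, $D(F_1)\le\frac{y_2^2}{1-y_1^2}D(\xi)$ and $D(F_2)\le\frac{z_2^2}{1-z_1^2}D(\xi)$. Averaging over $A$, we find that \eqref{eq:kernel} is at most $\Delta$ times the right side of \eqref{eq:schur}.
\end{proof}

\noindent\textit{Case (i).} We have $M_{12}=-\frac{\alpha u}{1+u^2}-\frac{\beta v}{1+v^2+\chi}\le0$ and $v\le u$. Hence $u>0$ or $u=v=0$. In the latter case, \eqref{eq:core} follows from \eqref{eq:convex}, $M_{22}\ge0$ and $D(F)\le D(F|E)$. So let $u>0$.

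Put $\kappa=\alpha/\beta$, $\eta=(\lambda-\alpha)/\beta$ and $D_\eta=D(E)+\eta D(F|E)$. Then \eqref{eq:core} reads
\begin{equation}\label{eq:goal}
D(B)\le D_\eta+\kappa\Delta .
\end{equation}
For $\eta\ge1$ this is data processing. Increasing $\lambda$ preserves the hypotheses, so the case $\eta=0$ follows by a limit. We thus assume $0<\eta<1$.

In the coordinates $(A,\xi)$, the variables $E$ and $F$ correspond to the orthonormal vectors $e=(u,1)^T/\sqrt{1+u^2}$ and $f=(e_2,-e_1)^T$. Also, $B$ has the law of $L_z$ with $z=(z_1,-z_2)^T$, where
\[
(z_1,z_2)=\frac{(1+uv,\ u-v)}{\sqrt{(1+u^2)(1+v^2+\chi)}}\ge0 .
\]
In these coordinates $M/\beta$ becomes
\[
\hat M=\Pi_\eta+\kappa jj^T-zz^T,\qquad \Pi_\eta=ee^T+\eta ff^T=\eta I+(1-\eta)ee^T .
\]
We have $\hat M_{12}=(1-\eta)e_1e_2+z_1z_2>0$. Let $\varepsilon=\hat M_{12}/\hat M_{22}>0$ and $\delta=(1,-\varepsilon)^T$. Then
\begin{equation}\label{eq:delta}
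(\hat M\delta)_1\ge0,\qquad(\hat M\delta)_2=0,\qquad e^T\delta\ge0 .
\end{equation}
The last inequality holds because $j=e_2e-e_1f$, so that
\[
\hat M_{22}\,e^T\delta=-f^T\hat Mj=(e_1M_{22}-e_2M_{12})/\beta\ge0 .
\]

We next find $y$ with $0<y_1<1$ and $y_2\ge0$, and a number $k\ge0$, such that
\begin{equation}\label{eq:yk}
(yy^T+kjj^T)\delta=\Pi_\eta\delta,\qquad D(L_y)+k\Delta\le D_\eta .
\end{equation}
We use the following fact. If $0\le\eta'\le1$ and $\delta^T\Pi_{\eta'}\delta>0$, then
\begin{equation}\label{eq:proj}
D(L_y)\le D_{\eta'}\qquad\text{for }\ y=\Pi_{\eta'}\delta/\sqrt{\delta^T\Pi_{\eta'}\delta}.
\end{equation}
Indeed, $L_y$ has the law of the unit-norm combination of $E$ and $\sqrt{\eta'}F+\sqrt{1-\eta'}\,G$ with coefficients proportional to $e^T\delta$ and $\sqrt{\eta'}f^T\delta$. So \eqref{eq:proj} follows from data processing and from \eqref{eq:convex} applied conditionally on $E$.

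Let $t=(\Pi_\eta\delta)_1=\eta+(1-\eta)e_1e^T\delta$. It lies in $(0,1)$, since $0\le e^T\delta\le e_1<1$.

If $(\Pi_\eta\delta)_2\ge0$, take $k=0$ and take $y$ from \eqref{eq:proj} with $\eta'=\eta$. Then \eqref{eq:yk} holds, and $y_1^2\le(\Pi_\eta)_{11}<1$.

Otherwise, take $y=(\sqrt t,0)^T$ and
\[
k=-(\Pi_\eta\delta)_2/\varepsilon=\eta-(1-\eta)e_2\,e^T\delta/\varepsilon\in(0,\eta].
\]
The first part of \eqref{eq:yk} is immediate. Put $\eta'=\frac{\eta-k}{1-k}$ and $t'=\frac{t-k}{1-k}$. Since $\Pi_\eta=kI+(1-k)\Pi_{\eta'}$, we have $\Pi_{\eta'}\delta=(t',0)^T$. Thus \eqref{eq:proj} gives $D(\sqrt{t'}A+\sqrt{1-t'}\,G)\le D_{\eta'}$, which is trivial if $t'=0$. By \eqref{eq:convex},
\[
D(L_y)+k\Delta\le kD(A)+(1-k)D_{\eta'}+k\Delta=kD(E,F)+(1-k)D_{\eta'}=D_\eta .
\]
This proves \eqref{eq:yk}.

Finally, let $M'=yy^T+(\kappa+k)jj^T-zz^T$. Then $M'_{12}\ge0$ and $M'\delta=\hat M\delta$. By \eqref{eq:delta}, $M'_{11}\ge\varepsilon M'_{12}$ and $\varepsilon M'_{22}=M'_{12}$, so $M'\succeq0$. Lemma \ref{lm:couple} with $\kappa'=\kappa+k$, together with \eqref{eq:yk}, gives \eqref{eq:goal}.

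\medskip
\noindent\textit{Case (ii).} If $1+uv\ge0$, change the signs of $E,u,v$ if necessary so that $M_{12}\le0$. Then exchange $(u,\alpha)$ and $(v,\beta)$ if necessary so that $v\le u$. Case (i) now applies.

If $1+uv<0$, we reveal part of the state, in the spirit of \cite{KELW}. Let $E'=\sqrt t\,E+\sqrt{1-t}\,G$ with $1-t=-1/(uv)$. Let $\bar D$ denote the divergence from the law that the same variables have when $(E,F)$ is standard Gaussian. Under that law, $A$ and $B$ are independent given $E'$. Hence
\[
D(A)+D(B)\le\bar D(A,E')+\bar D(B,E')\le D(E')+\bar D(A,B,E')\le D(E)+D(E,F).
\]
Each of $D(A)$ and $D(B)$ is also at most $D(E,F)$. So the left side of \eqref{eq:core} is at most $\min\{\alpha,\beta\}D(E)+\max\{\alpha,\beta\}D(E,F)$, which is at most the right side. \qed

\section{Proof of Proposition \ref{pr:outer}}\label{app:outer}

The set $\cG$ is closed, convex, bounded above and closed under decreasing a coordinate. It therefore suffices to find, for each $\mathbf m=(m_1,\dots,m_4)>0$, a Gaussian scheme with $\mathbf m\cdot\mathbf g\ge\mathbf m\cdot\mathbf i$. Put $\alpha_1=m_1+m_2$ and $\alpha_2=m_3+m_4$. The weights of $r_1$ and $r_2$ in $\mathbf m\cdot\mathbf g$ are $\alpha_1$ and $m_2+\alpha_2$. Define $W$ and $\mu$ as follows.
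\begin{itemize}
\item In case (a), let $\rs=2$, $W=W_1$ and $\mu=m_2+\alpha_2$.
\item In case (b), let $W=W_1$ and $\mu=\max\{\alpha_1,m_2+\alpha_2\}$.
\item In case (c), let $\rs=1$, $W=(W_1,W_2)$ and $\mu=\alpha_1$.
\end{itemize}
Always $\mu\ge\alpha_\rs$, and a single layer of power $p$ can contribute $\mu C(p/\nu_\rs)$ to $\mathbf m\cdot\mathbf g$. In cases (a) and (c), we change the sign of $S$ if necessary so that $0\le c_\rw\le c_\rs$.

\medskip
\noindent\textit{Step 1: a bound for the code.} Let $\iota=\frac1nI(X_2;X_2+N_\rs|WS)\ge0$. Then
\begin{equation}\label{eq:first}
\mathbf m\cdot\mathbf i\le\tfrac1n\big[\alpha_1I(W;Y_1)+m_3I(W;Y_2)+m_4I(W;Y_2|X_1)\big]+\mu\iota .
\end{equation}
In cases (a) and (b), this follows from the chain rule and $I(W_2;Y_2|W_1)\le I(W_2;Y_2|W_1S)\le n\iota$. In case (c), it follows from $I(W_2;Y_2|W_1)\le I(W_2;Y_1|W_1)$. Indeed, either both sides vanish, or $Y_2$ is a degraded version of $Y_1$ given $W_1$.

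Let
\[
\rho=\frac{\bE\langle X_1,X_2\rangle}{nP_1},\quad X=X_2-\rho X_1,\quad P=P_2-\rho^2P_1,\quad\hat\sigma=\frac{\bE\langle X,S\rangle}{n},\quad
K(\sigma)=\begin{pmatrix}Q&\sigma\\ \sigma&P\end{pmatrix}.
\]
The $2\times2$ matrix $\hat K$ of second moments of $(S,X)$, averaged over time, satisfies $\hat K\preceq K(\hat\sigma)$. With $v_k=P+2c_k\sigma+c_k^2Q+\nu_k$, define the concave function
\[
\Phi(\sigma)=\frac{\alpha_1}2\log\frac{v_1+(b_1+\rho)^2P_1}{Q}+\frac{m_3}2\log\frac{v_2+(b_2+\rho)^2P_1}{Q}+\frac{m_4}2\log\frac{v_2}{Q}.
\]
Since $X_1$ and $S$ are independent, the Gaussian bounds on $h(Y_1)$, $h(Y_2)$ and $h(Y_2|X_1)$ turn \eqref{eq:first} into
\begin{equation}\label{eq:second}
\mathbf m\cdot\mathbf i\le\Phi(\hat\sigma)+\sum_k\alpha_k\Big[\tfrac12\log(2\pi eQ)-\tfrac1nh(Y_k|W)\Big]+\mu\iota .
\end{equation}
If $P=0$, then $X=0$, and the right side is attained by the Gaussian scheme $X_2=\rho X_1$ with constant $T$. We assume from now on that $P>0$.

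\medskip
\noindent\textit{Step 2: the Gaussian optimum.} For a matrix
\begin{equation}\label{eq:L}
L=\begin{pmatrix}q&\theta q\\ \theta q&\theta^2q+p\end{pmatrix},\quad q>0,\ p\ge0,\qquad\text{let}\quad V_k=(c_k+\theta)^2q+p+\nu_k
\end{equation}
and $\Psi(L)=\sum_k\frac{\alpha_k}2\log(q/V_k)+\mu C(p/\nu_\rs)$. Suppose $L\preceq K(\sigma)$. Let $(S,X)$ be the sum of two independent Gaussian vectors with covariances $K(\sigma)-L$ and $L$, and let $T$ be the first of them. Take an independent $X_1\sim\cN(0,P_1)$ and $X_2=\rho X_1+X$. This Gaussian scheme has $\mathbf m\cdot\mathbf g=\Phi(\sigma)+\Psi(L)$.

Since $\Psi\to-\infty$ as $q\to0$, this value has a maximizer $(\sigma,L)$ over $0\preceq L\preceq K(\sigma)$, which we now fix. The constraints are affine matrix inequalities and are strictly feasible, so the Karush--Kuhn--Tucker conditions hold. Thus there are $\Lambda,\Lambda_0\succeq0$ with
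\begin{equation}\label{eq:kkt}
\Lambda=2\nabla\Psi(L)+\Lambda_0,\quad\Lambda_0L=0,\quad\tr\Lambda(K(\sigma)-L)=0,\quad\Lambda_{12}=-\Phi'(\sigma).
\end{equation}
The matrix $\Lambda_0$ vanishes if $p>0$, and is a multiple of $(-\theta,1)^T(-\theta,1)$ if $p=0$. So the quadratic form of $\Lambda$ is
\begin{equation}\label{eq:Lambda}
(\alpha_1+\alpha_2)\frac{s^2}{q}+\lambda\frac{(x-\theta s)^2}{p+\nu_\rs}-\sum_k\alpha_k\frac{(x+c_ks)^2}{V_k},\qquad\lambda\ge\mu,\quad(\lambda-\mu)p=0 .
\end{equation}
In the variables $x_1=s/\sqrt q$ and $x_2=(x-\theta s)/\sqrt{p+\nu_\rs}$, this is the form \eqref{eq:form}, with $\alpha=\alpha_\rs$, $\beta=\alpha_\rw$ and
\[
u=(c_\rs+\theta)\sqrt{\frac q{p+\nu_\rs}},\qquad v=(c_\rw+\theta)\sqrt{\frac q{p+\nu_\rs}},\qquad\chi=\frac{\nu_\rw-\nu_\rs}{p+\nu_\rs}.
\]

\medskip
\noindent\textit{Step 3: the sign conditions.} In case (b), condition (ii) of Proposition \ref{pr:core} holds. In cases (a) and (c) we verify condition (i). Clearly $v\le u$. Since $c_1,c_2\ge0$, $\Phi$ is nondecreasing, so $\Lambda_{12}\le0$. Therefore
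\begin{equation}\label{eq:sign}
\Lambda_{12}+t\Lambda_{22}\le0\qquad\text{for all }t\le0 .
\end{equation}
If $v\ge0$, then $u\ge0$, and both $M_{12}\le0$ and $1+uv\ge0$ are immediate.

Suppose $v<0$, so that $\theta<0$. The entry $M_{12}$ is a positive multiple of $\Lambda_{12}+\theta\Lambda_{22}$, so $M_{12}\le0$. This in turn forces $u>0$. With $t=-c_\rw$, \eqref{eq:sign} and \eqref{eq:Lambda} give
\[
\lambda|v|\le\alpha\,\frac{u+|v|}{1+u^2}.
\]
Since $\lambda\ge\alpha$, we obtain $u|v|\le1$, as required.

\medskip
\noindent\textit{Step 4: comparison.} Given $W$, apply Proposition \ref{pr:core} to the vectors
\[
E=S/\sqrt q,\qquad F=(X-\theta S+N_\rs)/\sqrt{p+\nu_\rs}
\]
of the code. Their divergence is finite, because $S$ is Gaussian given $W$, the second moments are finite, and $F$ contains independent Gaussian noise. Given $W$, the vectors $A$ and $B$ are distributed as $Y_\rs/\sqrt{V_\rs}$ and $Y_\rw/\sqrt{V_\rw}$ up to constant shifts. Use $D(F)=\frac n2\log(2\pi e)-h(F)+\frac12(\bE|F|^2-n)$ for each term, and average over $W$. Since $h(S|W)=\frac n2\log(2\pi eQ)$, we get
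\begin{multline*}
\sum_k\alpha_k\Big[\tfrac12\log(2\pi eV_k)-\tfrac1nh(Y_k|W)\Big]+\lambda\big[\iota-C(p/\nu_\rs)\big]\\
\le\frac{\alpha_1+\alpha_2}2\log\frac qQ+\frac12\tr\Lambda(\hat K-L).
\end{multline*}
We may replace $\lambda$ by $\mu$ on the left, because either $\lambda=\mu$ or $p=0$. By \eqref{eq:kkt},
\[
\tfrac12\tr\Lambda(\hat K-L)\le\tfrac12\tr\Lambda\big(K(\hat\sigma)-K(\sigma)\big)=-\Phi'(\sigma)(\hat\sigma-\sigma).
\]
Substituting in \eqref{eq:second} and using the concavity of $\Phi$, we conclude that
\[
\mathbf m\cdot\mathbf i\le\Phi(\hat\sigma)-\Phi'(\sigma)(\hat\sigma-\sigma)+\Psi(L)\le\Phi(\sigma)+\Psi(L).
\]
This proves the proposition. \qed

To obtain Remark \ref{rem:explicit}, put $\tau=\sigma/Q-\theta$ and $P'=P-\sigma^2/Q-p\ge0$. If $P'>0$, then $L\preceq K(\sigma)$ is equivalent to $q\le QP'/(P'+\tau^2Q)$. As $\Psi$ increases with $q$ for fixed $(\theta,p)$, equality holds at the maximizer. Then $L$ is the conditional covariance given $T=X'+\tau S$. If $P'=0$, then $\tau=0$ and $q=Q$.

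\section{Proof of Theorem \ref{th:gap}}\label{app:gap}

\begin{lemma}\label{lm:pert}
Let $O=H+N$ and $O'=H+\Xi+N'$ in $\mathbb R^n$. Here $N$ and $N'$ are white Gaussian with variances $\nu$ and $\nu'\in[\nu,2\nu]$, and are independent of $(W,W',H,\Xi)$. If $\bE|\Xi|^2\le n\nu$, then $I(W;O|W')\le I(W;O'|W')+n\gamma_0$.
\end{lemma}
\begin{proof}
Let the two noises have covariance $\nu/2$ in each coordinate. Then
\[
I(W;O|O'W')\le h(O'-O)-h(N|N')\le\frac n2\log\frac{\nu+\nu'}{\nu-\nu^2/(4\nu')} .
\]
The fraction increases with $\nu'$ on $[\nu,2\nu]$ and equals $24/7$ at $\nu'=2\nu$.
\end{proof}

We first show that every code satisfies
\begin{equation}\label{eq:gapvec}
\mathbf i-\gamma_0(1,2,1,1)\in\cG .
\end{equation}
Let $p_0=\min\{P_2,\nu_\rw-\nu_\rs\}$ and $r_0=C(p_0/\nu_\rs)$. Let $\mathbf e$ be the vector of coefficients of $r_\rs$ in \eqref{eq:g}. Form $Y_\rs'=Y_\rs+N'$ with independent noise of variance $p_0$, and let $\mathbf i'$ be the vector of the same code on the resulting channel. Each mutual information involving $Y_\rs$ decreases by at most $h(N')-h(N'|N_\rs+N')=nr_0$. Hence
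\[
\mathbf i\le\mathbf i'+r_0\mathbf e .
\]

\noindent\textit{Case 1: $p_0=\nu_\rw-\nu_\rs$.} The modified channel has equal noise variances, so Proposition \ref{pr:outer}(b) applies to $\mathbf i'$. It remains to show that $\mathbf g'+r_0\mathbf e-\gamma_0(1,2,1,1)\in\cG$ for each Gaussian scheme of the modified channel, with vector $\mathbf g'$. We may assume that its pair $(r_1,r_2)$ is maximal, and realize it by $U_1,U_2$ as in Corollary \ref{cor:inner}.

On the original channel, keep $(X_1,S,T,U_1,U_2)$ and use the input
\[
(1-\epsilon)X_2+X_0,\qquad(1-\epsilon)^2=1-p_0/P_2,\quad 0\le\epsilon\le1,
\]
where $X_0\sim\cN(0,p_0)$ is independent. This input meets the power constraint, and $\epsilon^2P_2\le p_0\le\nu_\rw$. With $X_0$ counted as noise, the two noise variances are $\nu_\rw$ and $\nu_\rw+p_0$. The four coordinates of \eqref{eq:g} can be written with $1$, $2$, $1$ and $1$ mutual informations that involve an output. By Lemma \ref{lm:pert} with $\Xi=-\epsilon X_2$, they decrease by at most $\gamma_0(1,2,1,1)$.

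The new values of $r_\rw$ and $r_\rs$ are at most $I(U_\rw;Y_\rw|X_1TS)$ and $I(U_\rs;Y_\rs|X_1TSU_\rw)$. These are the rates of two layers that fill the interval $[p_0,p_0+(1-\epsilon)^2p]$. Assign $[0,p_0]$ to receiver $\rs$, which adds $r_0$ to its rate. By the layering property, the resulting pair lies in $\cB(p_0+(1-\epsilon)^2p)$. We have thus obtained the required Gaussian scheme.

\medskip
\noindent\textit{Case 2: $p_0=P_2<\nu_\rw-\nu_\rs$.} Both noise variances of the modified channel are at least $P_2$. Apply Lemma \ref{lm:pert} to the code, with $\Xi=-X_2$ and new noise variances $\nu_k+P_2$. The new outputs do not contain $X_2$, so
\[
\mathbf i'\le(I_1,I_1,I_2,0)+\gamma_0(1,2,1,1),\qquad I_k=C\Big(\frac{b_k^2P_1}{c_k^2Q+\nu_k+P_2}\Big).
\]
The Gaussian scheme with independent $X_1,X_2,S$, constant $T$ and one layer for receiver $\rs$ has vector $(I_1,I_1,I_2,0)+r_0\mathbf e$. This completes the proof of \eqref{eq:gapvec}.

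\medskip
Now let $(R_1,R_2)\in\cC$, so that $\mathbf R-\gamma_0(1,2,1,1)\in\cG$. If $R_1,R_2\ge\gamma_0$, the theorem follows at once. If $R_1<\gamma_0$, it follows from $R_2\le C(P_2)$ and $(0,C(P_2))\in\cR_G$.

Suppose finally that $R_2<\gamma_0\le R_1$. It suffices to show that the vector of each Gaussian scheme lies below that of one with $g_2\ge g_1$ and $g_4\ge0$. The first inequality always holds. If $J_2<0$, replace $T$ by a constant. This raises $p$ to $\Var(X_2|X_1S)$, and we assign the added interval to receiver 1. Then $r_1$ grows by $I(T;Y_1|X_1S)\ge J_1$, while $J_1$ and $J_2$ become zero. No coordinate decreases, and $g_4=r_2\ge0$. \qed

\section{Proof of Theorem \ref{th:neg}}\label{app:neg}

We scale all signals so that $\nu_\rs=1$ and $\nu_\rw=\nu>1$. By rescaling $S$, we may also multiply $c_1$ and $c_2$ by a common nonzero factor.

\subsection{Reduction to a Weighted Sum}

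Fix weights $\alpha_1,\alpha_2>0$. We use either the bound $R_1\le\min\{g_1,g_3\}$ or the bound $R_1+R_2\le\min\{g_2,g_3\}$. Call the two coordinates involved $\tilde g_1$ and $\tilde g_2$. In $\alpha_1\tilde g_1+\alpha_2\tilde g_2$, the pair $(r_1,r_2)$ has weights $(\mu_1,\mu_2)=(\alpha_1,\alpha_2)$ for the first bound and $(\alpha_1,\alpha_1+\alpha_2)$ for the second. With $\phi$ from \eqref{eq:phi} and $V_k$ from \eqref{eq:L}, let
\[
\Gamma(q,\theta,p)=\sum_k\frac{\alpha_k}2\log\frac q{V_k}+\phi(p),\qquad
\Gamma^*(P_2)=\max_{q\le Q,\ \theta^2q+p\le P_2}\Gamma(q,\theta,p),
\]
and $\ell_k=\frac12\log(b_k^2P_1/Q)$.

For a Gaussian scheme, write the covariance of $(S,X_2)$ given $(X_1,T)$ as in \eqref{eq:L}. Then $I_k+J_k=\frac12\log(\Var(Y_k)/Q)+\frac12\log(q/V_k)$. For fixed $b\ne0$ and $P_1\to\infty$, we have $\Var(Y_k)\le b_k^2P_1(1+o(1))$ uniformly over the schemes. Hence, on $\cG$,
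\begin{equation}\label{eq:ub}
\sum_k\alpha_k(\tilde g_k-\ell_k)\le\Gamma^*(P_2)+o(1).
\end{equation}
With power control, Jensen's inequality gives \eqref{eq:ub} with $\Gamma^*$ replaced by any nondecreasing concave majorant.

Our competing distributions have constant $T$, and $X_1\sim\cN(0,P_1)$ independent of the other variables. They satisfy $\tilde g_k\ge\ell_k+x_k$, where $x_k$ does not depend on $b$ or $P_1$. Suppose that $\sum_k\alpha_kx_k$ exceeds the constant in \eqref{eq:ub}. Choose $b$ so that $\ell_1+x_1=\ell_2+x_2$, and take $P_1$ large. By Lemma \ref{lm:ach}, this common value is achievable, as $R_1$ with $R_2=0$ for the first bound, or as $R_1+R_2$ with $R_2=r_2$ for the second. By \eqref{eq:ub}, the resulting point lies outside the Gaussian region.

A Gaussian scheme of this kind with parameters $(Q,\theta,p)$ attains $\sum_k\alpha_kx_k=\Gamma(Q,\theta,p)$. For part (a), it therefore suffices to find a mixture of such schemes with average power at most $P_2$ and average value above $\Gamma^*(P_2)$. In part (a) we have $c_1\ne c_2$, so we normalize $c_\rw-c_\rs=1$ and write $y=c_\rs+\theta$.

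\subsection{Part (a) for $|a|>1$ and $ac\ne1$}

Here $\rs=1$. We use the second bound with $(\alpha_1,\alpha_2)=(1,2\nu)$, so that $\phi(p)=(1+2\nu)C(p/\nu)$. For fixed $p$, and without the power constraint, $\Gamma$ is maximized by $q=Q$ and some $y\in[-1,0]$. With $t=1/(p+\nu)$, twice this maximum is $(1+2\nu)\log(Q/\nu)+H(t)$, where
\[
H(t)=\max_{-1\le y\le0}\Big[-\log\big(1+(y^2Q-\nu+1)t\big)-2\nu\log\big(1+(1+y)^2Qt\big)\Big],\qquad0\le t\le1/\nu .
\]
The bracket is convex in $t$, and strictly so unless $y=-1$. For $t>0$, the value $y=-1$ is not a maximizer, since the derivative in $y$ is positive there. Hence $H$ is strictly convex.

If $Q=\nu-1$, the choice $y=-1$ shows that $H\ge0=H(0)$, so $H$ is nondecreasing. If $Q=4\nu$, every bracket is nonincreasing in $t$. This is clear for $|y|\ge1/2$. For $|y|<1/2$, the two terms have derivatives at most $\nu(\nu-1)$ and $-\nu^2$.

Let $P_2=8\nu\max_kc_k^2$. By continuity, there is $Q\in[\nu-1,4\nu]$ with $H(1/\nu)=H(1/(P_2+\nu))$. Strict convexity gives $H\le H(1/\nu)$ between these two points, and $H(0)>H(1/\nu)$. Thus $\Gamma^*(P_2)$ is attained with $p=0$, at power $\theta^2Q\le P_2/2$, while a sufficiently large $p$ gives a larger value. Mixing in a small fraction of the latter scheme proves the claim.

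\subsection{Part (a) for $|a|<1$ and $|ac|<1$}

Here $|c_\rw|>|c_\rs|$, which means $2c_\rs+1>0$. We use the first bound with $\alpha_\rs=1$ and $\alpha_\rw=1+\epsilon$, where $\epsilon=3(\nu-1)/Q$, and let $Q\to\infty$. Then $2\phi(p)=\log(1+p)+\psi(p)$, where $0\le\psi(p)\le\epsilon\log(1+p)$, and $\psi(p)=0$ for $p+1\le Q/3$. Put
\[
V=y^2q+p+1,\qquad V'=(1+y)^2q+p+1,\qquad\varkappa=y(1+y)q+p+1 .
\]
Direct calculation gives
\begin{gather}
VV'-\varkappa^2=q(p+1),\qquad V+V'-2\varkappa=q,\nonumber\\
\theta^2q+p+1=c_\rs^2q+(2c_\rs+1)V-2c_\rs\varkappa,\label{eq:ids}
\end{gather}
and
\begin{equation}\label{eq:exp}
2\Gamma-\log Q=\log\frac qQ+\log\Big(1-\frac{\varkappa^2}{VV'}\Big)-\log\Big(1+\frac{\nu-1}{V'}\Big)+\epsilon\log\frac q{V'+\nu-1}+\psi(p).
\end{equation}
Fix $x\in(0,1/3)$ and let $P(x)=(c_\rs^2+(2c_\rs+1)x)Q-1$. Define
\[
f(x)=(\nu-1)\Big[-3\log(1-x)-\frac1{1-x}\Big],
\]
which is increasing and strictly convex on $[0,1/3]$. The choice $q=Q$, $y=-x$, $p+1=x(1-x)Q$ has $\varkappa=0$, $V=xQ$ and power $P(x)$. It makes \eqref{eq:exp} equal to $(f(x)+o(1))/Q$.

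Now consider a maximizer for $\Gamma^*(P(x))$. The quantities $V,V',p$ are $O(Q)$. The last two terms of \eqref{eq:exp} are at most $O(\log Q/Q)$, and the first three are nonpositive. Hence $q/Q\to1$ and $\varkappa=o(Q)$. By \eqref{eq:ids},
\[
V+V'=Q+o(Q),\qquad V\le xQ+o(Q),\qquad p+1\le Q/4+o(Q).
\]
So $\psi(p)=0$, and \eqref{eq:exp} is at most $(f(V/Q)+o(1))/Q\le(f(x)+o(1))/Q$.

We have shown that $Q\,[2\Gamma^*(P(x))-\log Q]\to f(x)$. Since $P(x)$ is affine and $f$ is strictly convex, for large $Q$ the equal mixture of the schemes for $x=1/8$ and $x=1/4$ exceeds $\Gamma^*(P(3/16))$.

\subsection{Part (b)}

Choose $c$ so that, after normalization, $c_\rs=1$ and $c_\rw=-\zeta$, where $\zeta>0$ will be large. We use the first bound with $P_2=1$, $\alpha_\rs=1$ and $\alpha_\rw=(1+\nu)/2>1$. Then $\phi(1)=\frac12\log2$.

Since $c_\rs$ and $c_\rw$ have opposite signs, one receiver has $|c_k+\theta|\ge|c_k|$, and hence $c_k^2q/V_k\le1$. For the other, the Cauchy--Schwarz inequality gives
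\[
\frac{\alpha_k}2\log\frac{c_k^2q}{V_k}\le\frac{\alpha_k}2\log\frac{\theta^2q+p+\nu_k}{p+\nu_k}\le\phi(\theta^2q+p)-\phi(p).
\]
Thus $\phi(\cdot)-\alpha_\rw\log\zeta$ is an increasing concave majorant of $\Gamma^*$. It suffices to find a distribution with
\begin{equation}\label{eq:beat}
x_\rs+\alpha_\rw x_\rw>\tfrac12\log2-\alpha_\rw\log\zeta .
\end{equation}

Let $U_\rw$ be constant, $U_\rs=U=X_2+S/2$, and $\tilde Y_k=X_2+c_kS+N_k$. Since $h(Y_k)\ge h(b_kX_1)$, we may take
\[
x_\rs=h(S|U)-h(\tilde Y_\rs|U),\qquad x_\rw=h(S)-h(\tilde Y_\rw).
\]
Let $\mathsf P_0$ be the law under which $X_2\sim\cN(0,1)$ is independent of $S$. Under $\mathsf P_0$, $U$ is Costa's auxiliary variable, and
\[
x_\rs=\frac12\log\frac{2Q}{Q+2},\qquad x_\rw=\frac12\log\frac Q{\zeta^2Q+1+\nu}.
\]
So the two sides of \eqref{eq:beat} agree in the limit $Q\to\infty$. For small $\delta>0$, define
\[
d\mathsf P_\delta=(1+\delta\varphi)\,d\mathsf P_0,\qquad\varphi=\sin(\omega U)-e^{-\omega^2/2}\sin(\omega S/2).
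\]
Since $\bE_0[\varphi|S]=0$, the law of $S$ is unchanged. Since $\varphi$ is odd, all second moments are unchanged. Hence each differential entropy decreases by the corresponding divergence from $\mathsf P_0$. The error terms below are uniform in $Q$, because $|\varphi|\le2$.

The quantity $x_\rs$ decreases by at most the conditional divergence of $S$ given $U$. The law $(1+\delta\sin\omega U)\,d\mathsf P_0$ has the same conditional law of $S$ given $U$ as $\mathsf P_0$. So the decrease is at most the divergence of $\mathsf P_\delta$ from this law, which is
\[
\tfrac12\delta^2e^{-\omega^2}\,\bE_0\sin^2(\omega S/2)+O(\delta^3)\le\tfrac14\delta^2e^{-\omega^2}+O(\delta^3).
\]

The quantity $x_\rw$ increases by $\frac12\delta^2\|\bE_0[\varphi|\tilde Y_\rw]\|_2^2+O(\delta^3)$. For any $\Theta$ jointly Gaussian with $\tilde Y_\rw$,
\[
\bE_0[\sin\omega\Theta\,|\,\tilde Y_\rw]=e^{-\omega^2\Var(\Theta|\tilde Y_\rw)/2}\sin\big(\omega\,\bE_0[\Theta|\tilde Y_\rw]\big).
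\]
As $Q\to\infty$,
\[
\Var(S/2\,|\,\tilde Y_\rw)\to\frac{1+\nu}{4\zeta^2},\qquad\Var(U|\tilde Y_\rw)\to\Big(1+\frac1{2\zeta}\Big)^2+\frac\nu{4\zeta^2}\ge1+\frac1\zeta ,
\]
and in both cases the mean square of the sine on the right tends to $1/2$. By the triangle inequality,
\[
\liminf_{Q\to\infty}\|\bE_0[\varphi|\tilde Y_\rw]\|_2\ge\frac{e^{-\omega^2/2}}{\sqrt2}\,\Omega,\qquad\Omega=e^{-\omega^2(1+\nu)/(8\zeta^2)}-e^{-\omega^2/(2\zeta)} .
\]
Take $\omega^2=\zeta^{3/2}$, so that $\Omega\to1$ as $\zeta\to\infty$. Fix $\zeta$ with $\Omega>\alpha_\rw^{-1/2}$. In the limit $Q\to\infty$, the left side of \eqref{eq:beat} exceeds the right side by at least
\[
\tfrac14\delta^2e^{-\omega^2}(\alpha_\rw\Omega^2-1)-O(\delta^3).
\]
Fix $\delta$ so small that this is positive and that $r_\rs=\frac12\log2+O(\delta^2)$ is positive. Then \eqref{eq:beat} holds for large $Q$. \qed

\end{document}
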